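\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{mainc}{Corollary C}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\SO}{SO}
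\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Homogeneous spaces with positive Euler characteristic]
{On the topology of homogeneous spaces with positive Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A compact homogeneous space is described by a small amount of Lie
theoretic data, and one may hope that its topology determines its
smooth structure. The question whether homeomorphic homogeneous
spaces are diffeomorphic goes back to W.-C.~Hsiang and W.-Y.~Hsiang
(see \cite{KS1}). The same question for homotopy equivalent spaces
arises in Onishchik's study of transitive actions \cite{On}. In
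general the answer to both is no. Kamerich \cite{Ka} found infinitely
many non-homeomorphic homogeneous spaces in one homotopy type, and
Kreck and Stolz \cite{KS1},\cite{KS2} found homogeneous $7$-manifolds
which are homeomorphic but not diffeomorphic.

These examples have Euler characteristic zero. A quotient $G/K$ of a
compact connected Lie group has non-zero, and then positive, Euler
characteristic exactly when $K$ has maximal rank. This class contains
the inner symmetric spaces, the generalized flag manifolds and all even
dimensional homogeneous spaces of positive curvature. The group $K$
need not be connected, and every finite group occurs as a fundamental
group, as one sees by dividing $\SU(n)/T^{n-1}$ by a subgroup of the
Weyl group. We show that for the whole class both questions have a
positive answer.

\begin{main}\label{A}
Two compact homogeneous spaces with non-zero Euler characteristic
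which are homotopy equivalent are diffeomorphic.
\end{main}

The closest earlier work is of two kinds. The homotopy classification
in this class was taken up by Shchetinin \cite{Sh1},\cite{Sh2}, to our
knowledge for simply connected spaces. We have not been able to
consult these papers, so we include a full proof of the simply
connected case and make no claim of priority for it. For a general
fundamental group one must also control the homotopy equivalences of
the universal cover. Their action on cohomology was determined by
Papadima \cite{Pa1} for $G/T$, by Hoffman \cite{Ho} for complex
Grassmannians, and recently by Duan, Huang and Zhao \cite{DHZ} for
generalized Grassmannians. Complex and quaternionic flag manifolds are
treated in \cite{HH} and by Mandal \cite{Ma}, who shows that they are
distinguished from each other by their cohomology rings.
Theorem~\ref{A} makes no assumption on $G$, on the identity component
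of $K$, or on its group of components.

\smallskip

In fact we recover the pair $(G,K)$. We may assume that $G$ is simply
connected and acts almost effectively. Then $(G,K^0)$ is a product of
pairs $(G_i,H_i)$ with $G_i$ simple. Some of these describe the same
manifold (see \cite{On}):
\begin{equation}\label{coinc}\tag{$*$}
\begin{aligned}
\Sp(n)/\Un(1)\Sp(n-1)&=\SU(2n)/\Un(2n-1), && n\ge 2,\\
\SO(2n-1)/\Un(n-1)&=\SO(2n)/\Un(n), && n\ge 4,\\
G_2/\SU(3)&=\SO(7)/\SO(6),\\
G_2/\Un(2)&=\SO(7)/\SO(2)\SO(5).
\end{aligned}
\end{equation}
We call $(G,K)$ {\it reduced} if no $(G_i,H_i)$ is locally isomorphic
to a pair on the right of \eqref{coinc}. This can always be arranged
by passing to a transitive subgroup. Theorem~\ref{A} thus follows from

\begin{main}\label{B}
Let $(G,K)$ and $(G',K')$ be reduced pairs of equal rank and let
$f\colon G/K\to G'/K'$ be a homotopy equivalence. Then there is an
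isomorphism $G\to G'$ which takes $K$ to $K'$. It can be chosen so
that the resulting diffeomorphism and $f$ induce the same isomorphism
of fundamental groups, up to conjugation.
\end{main}

Such a diffeomorphism is an isometry for the metrics induced by the
Killing forms. Hence we obtain:

\begin{mainc}
Every compact homogeneous space with non-zero Euler characteristic
carries a distinguished normal homogeneous metric such that:
\begin{itemize}
\item[$i)$] homotopy equivalent spaces are isometric;
\item[$ii)$] an outer automorphism of the fundamental group which is
induced by a homotopy equivalence is also induced by an isometry.
\end{itemize}
\end{mainc}

The main tool is a positive definite quadratic form on the low degree
cohomology of the universal cover. It is obtained by evaluating
characteristic classes on the Weyl orbit of an eigenvector of the
Coxeter element, and up to scale it depends only on the cohomology
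ring. In degree two it forces a homotopy equivalence to act as an
automorphism of the root system. In degree four its shortest integral
vectors separate Euler classes from Pontryagin classes.

\smallskip

Section 1 fixes notation and lists the facts about root systems that
we use. The invariants are constructed in Section 2. We use them in
Section 3 to identify the universal cover, and in Section 4 to
identify the deck group and prove Theorem~\ref{B}.

\section{Preliminaries}

Let $G$ be compact and simply connected, and let $H$ be a closed
connected subgroup which contains a maximal torus $T$ and no simple
factor of $G$. Then $M=G/H$ is simply connected. We identify the Lie
algebra $V$ of $T$ with its dual by an invariant inner product. Let
$\Psi\subset\Phi$ be the root systems of $H\subset G$, with Weyl groups
$U\subset W$ and coroot lattices $\Lambda_\Psi\subset\Lambda$. Then
$$
\pi_2(M)=\Lambda/\Lambda_\Psi ,
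$$
and we denote its torsion subgroup by $\Theta$. The pair $(G,H)$ is a
product of pairs with $\Phi$ irreducible \cite{BS}. Primes always
refer to a second space $M'$ of the same kind.

Let $\cE(M)$ be the group of homotopy classes of self-equivalences of
$M$, and set
$$
\hN=\Aut(\Phi,\Psi)/U,\qquad
N=\big(W\cap\Aut(\Phi,\Psi)\big)/U=N_G(H)/H .
$$
The normal subgroup $N$ of $\hN$ acts freely on $M$ by right
translations. The spaces $G/K$ with $K^0=H$ are the quotients
$M/\Gamma$ with $\Gamma=K/H\subset N$. An element of $\Aut(\Phi,\Psi)$
lifts to an automorphism of $(G,H,T)$, and this defines a homomorphism
$\hN\to\cE(M)$. It extends the action of $N$, since left translations
are homotopic to the identity. By the Lefschetz fixed point theorem
$N$ acts faithfully on $H^*(M,\Q)$, so we regard it as a subgroup of
$\cE(M)$. A homotopy equivalence $f\colon M\to M'$ will act on
cohomology by $\varphi=(f^*)^{-1}$.

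\smallskip

Let $R$ be the polynomial algebra over $\Q$ on the weights, viewed as
functions on $V_\C$, and let $I_1,\dots,I_r$ be basic invariants of
$W$, ordered by degree. By \cite{Bo},
$$
H^*(M,\Q)=A=A(W,U):=R^U/\cI,\qquad \cI=(I_1,\dots,I_r),
$$
where $A_k=H^{2k}(M,\Q)$. Write $\deg W$ and $\deg U$ for the multisets
of degrees of these reflection groups on $V$. The Poincar\'e polynomial
of $A$ is $\prod_{d\in\deg W}(1-t^d)/\prod_{d\in\deg U}(1-t^d)$. Hence
$A\cong A'$ implies
\begin{equation}\label{deg}
\deg W\sqcup\deg U'=\deg W'\sqcup\deg U .
\end{equation}

If $\Phi$ is irreducible, the degree of $I_r$ is the Coxeter number
$h$, and all other degrees of $W$ are smaller. So are all degrees of
$U$. Indeed, the height of the highest root of a component $\Psi_1$ of
$\Psi$ is at most its height in $\Phi$, and it can equal $h-1$ only if
$\Psi_1=\Phi$. In particular $A$ determines $h$.

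\smallskip

For $y\in A$ of positive degree, let $\hgt(y)$ be the largest $k$ with
$y^k\neq0$, and put
$$
A[y]=A/\Ann\big(y^{\hgt(y)}\big).
$$
If $U\subset U_1\subset W$ is a reflection subgroup, then $A$ is a free
module over $A(W,U_1)$, and dividing $A$ by the elements of $A(W,U_1)$
of positive degree gives $A(U_1,U)$. Therefore
\begin{equation}\label{fib}
A[y]=A(U_1,U)\quad\text{if a power of $y$ spans the top degree of
$A(W,U_1)$.}
\end{equation}

The space $\fz=A_1$ consists of the rational weights orthogonal to
$\Psi$, and $H^2(M,\Z)$ of the integral ones. An element $x\in\fz$, with
centralizer $L_x\subset G$ and stabilizer $W_x\subset W$, is a K\"ahler
class on $G/L_x$. Thus
\begin{equation}\label{height}
\hgt(x)=\#\{\alpha\in\Phi:(x,\alpha)>0\},\qquad
A[x]=A(W_x,U)=H^*(L_x/H,\Q).
\end{equation}
This use of heights comes from \cite{BHH} and \cite{HH}.

All $x$ of maximal height have the same centralizer $L$, with root
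system $\Phi_L=\Phi\cap\spn\Psi$ and coroot lattice $\Lambda_L$. We call
$F=L/H$ the {\it fiber} of $M$. We have
$\Theta=\Lambda_L/\Lambda_\Psi=\pi_2(F)$, and by \eqref{height} an
isomorphism $\varphi\colon A\to A'$ induces an isomorphism
$$
\varphi_F\colon H^*(F,\Q)\to H^*(F',\Q).
$$

Now let $\Phi$ be irreducible. At most one component of $\Phi_L$ is not
of type $A$, and a system of type $A$ has no proper closed subsystem of
full rank. So $F$ is either a point, or the space defined by one
component $\Phi_0$ of $\Phi_L$ and a proper closed subsystem $\Psi_0$ of
full rank. Objects attached to $(\Phi_0,\Psi_0)$ carry the index $0$.
The pointwise stabilizer of $\fz$ in $W$ is the Weyl group of $L$, and
hence
\begin{equation}\label{N0}
N_0=\{\gamma\in N:\gamma\text{ acts trivially on }\fz\}.
\end{equation}

We recall the list of pairs $(\Phi_0,\Psi_0)$ up to $W_0$-conjugacy
(\cite{BS},\cite{Dy}). The classical ones are
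\begin{equation}\label{class}
F=\Sp(l)/\Sp(m_1)\cdots\Sp(m_s)\quad\text{and}\quad
F=\SO(n)/\SO(n_1)\cdots\SO(n_s).
\end{equation}
Here $\sum m_j=l$, and in the orthogonal case $l=\lfloor n/2\rfloor$,
$n_j\ge3$ and $m_j=\lfloor n_j/2\rfloor$. The coordinates $x_1,\dots,x_l$
are thus divided into $s$ {\it blocks}, of sizes $m_j$. We have
$\Theta=0$ in the first case and $\Theta=\Z_2^{s-1}$ in the second.

The exceptional pairs with $|\hN_0|\le2$ are
\begin{equation}\label{small}
\begin{aligned}
G_2:&\ \ A_2,\ A_1+\tilde A_1;\\
F_4:&\ \ B_4,\ C_3+A_1,\ A_2+\tilde A_2,\ A_3+\tilde A_1,\ B_2+2A_1;\\
E_6:&\ \ A_5+A_1;\\
E_7:&\ \ A_7,\ A_5+A_2,\ D_6+A_1;\\
E_8:&\ \ A_8,\ D_8,\ E_7+A_1,\ E_6+A_2,\ A_7+A_1,\\
    &\ \ A_5+A_2+A_1,\ D_5+A_3,\ D_6+2A_1,
\end{aligned}
\end{equation}
where a tilde marks short roots. Next come
\begin{equation}\label{three}
(E_6,3A_2)\text{ and }(F_4,D_4)\text{ with }N_0=S_3,\qquad
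(F_4,4A_1)\text{ with }N_0=S_4 .
\end{equation}
The remaining nine are in Table 1. There $\Theta$ is written as a
subgroup of the weight lattice of $\Psi_0$ modulo its root lattice, and
$\mathsf v,\mathsf s,\mathsf c$ are the non-zero classes for $D_4$. For
$E_7$ and $E_8$ the group $N_0=\hN_0$ consists of the symmetries of the
Dynkin diagram of $\Psi_0$ which preserve $\Theta$. This gives the last
column.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|l|c}
 &$\Phi_0$&$\Psi_0$&$\Theta$&generators of $\Theta$&$N_0$\\ \hline
1&$E_7$&$7A_1$&$\Z_2^3$&simplex code&$\GL_3(\mathbb F_2)$\\
2&$E_7$&$D_4+3A_1$&$\Z_2^2$&$(\mathsf v;110),(\mathsf s;011)$&$S_3$\\
3&$E_8$&$2A_4$&$\Z_5$&$(12)$&$\Z_4$\\
4&$E_8$&$4A_2$&$\Z_3^2$&$(0111),(1012)$&$\GL_2(\mathbb F_3)$\\
5&$E_8$&$2A_3+2A_1$&$\Z_4\times\Z_2$&$(11;10),(20;11)$&$\Z_2\wr S_2$\\
6&$E_7$&$2A_3+A_1$&$\Z_4$&$(11;1)$&$\Z_2\times\Z_2$\\
7&$E_8$&$2D_4$&$\Z_2^2$&$(\mathsf{vv}),(\mathsf{ss})$&$S_3\times\Z_2$\\
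8&$E_8$&$D_4+4A_1$&$\Z_2^3$&
 $(\mathsf v;1100),(\mathsf s;1010),(0;1111)$&$S_4$\\
9&$E_8$&$8A_1$&$\Z_2^4$&extended Hamming code&$\AGL_3(\mathbb F_2)$
\end{tabular}
\smallskip
\caption{The remaining subsystems of full rank.}
\end{table}

Two facts can be read off from these lists. First, subsystems $\Psi_0$
which are conjugate under $\Aut(\Phi_0)$ are conjugate under $W_0$.
Second, for each $\Phi_0$ of type $E$ the order of $U_0$, and hence
$\chi(F)$, determines $\Psi_0$.

\section{Homotopy invariants}

Except in Corollary~\ref{split}, the root systems $\Phi$ and $\Phi'$ are
irreducible in this section.

Let $v\in V_\C$ be an eigenvector of a Coxeter element with eigenvalue
$e^{2\pi i/h}$. By \cite{Ko}, no root vanishes on $v$, and
$I_1(v)=\dots=I_{r-1}(v)=0\ne I_r(v)$. These equations determine the
orbit $Wv$ up to a scalar. A class $p\in A_k$ with $0<k<h$ therefore
has well defined values on $Wv$, and we set
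$$
\|p\|_m=\Big(\frac1{|W|}\sum_{w\in W}|p(wv)|^m\Big)^{1/m},
\qquad \|p\|=\|p\|_2 .
$$
Part $(b)$ of the next proposition is the basis of what follows. The
finiteness in $(c)$ and part $(d)$ are essentially known (see \cite{ST}
and \cite{Pa2}), but they come out of the same argument.

\begin{prop}\label{norm}
Let $\varphi\colon A\to A'$ be an isomorphism of graded algebras.
\begin{itemize}
\item[$a)$] $\|\cdot\|^2$ is a positive definite quadratic form on
$A_k\otimes\R$ for $0<k<h$.
\item[$b)$] There is a $\lambda>0$ with
$\|\varphi(p)\|_m=\lambda^k\|p\|_m$ for all $m$ and all $p\in A_k$,
$0<k<h$.
\item[$c)$] The automorphisms of $A$ with $\lambda=1$ form a finite
group. It contains the image of $\cE(M)$ and all automorphisms of
finite order.
\item[$d)$] Every derivation of $A$ of degree $\le0$ is a multiple of
the derivation $E$ which multiplies $A_k$ by $k$.
\end{itemize}
\end{prop}

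\begin{proof}
For $(a)$ we show that a homogeneous $p\in R^U\otimes\C$ which vanishes
on $Wv$ lies in $\cI\otimes\C$. Choose a homogeneous basis $g_j$ of $R$
over $R^W$. The $g_j$ span the functions on $Wv$, and since there are
$|W|=|Wv|$ of them, they form a basis. Write $p=\sum a_jg_j$ with $a_j$
homogeneous and $W$-invariant. Then $a_j(v)=0$, so no $a_j$ is a
non-zero constant. Averaging over $U$ proves the claim.

The algebra $B=R^U/(I_1,\dots,I_{r-1})$ agrees with $A$ in degrees $<h$,
and it has a presentation with all generators and relations in these
degrees. Hence $\varphi$ lifts to an isomorphism $B\to B'$. The kernel
of $B\to A$ is generated by $I_r$, so $\varphi(I_r)=cI'_{r'}$ with
$c\in\Q^*$. On the set of complex points of $B$, the non-zero level sets
of $I_r$ are the sets $\mu Wv/U$ with $\mu\in\C^*$. We therefore obtain a
number $\mu$ with $\mu^hI_r(v)=cI'_{r'}(v')$ and a bijection
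$\pi\colon W'v'/U'\to Wv/U$ such that
$$
\varphi(p)(z)=\mu^k\,p(\pi(z)),\qquad p\in A_k,\quad z\in W'v'/U' .
$$
Since $U$ and $U'$ act freely on these orbits, $(b)$ holds with
$\lambda=|\mu|$.

If $A=A'$ and $\lambda=1$, then $\mu^h=c=\pm1$. By $(a)$ the pair
$(\mu,\pi)$ determines $\varphi$, so there are only finitely many such
$\varphi$. Moreover, $\lambda=1$ as soon as $\varphi$ has determinant
$\pm1$ on some $A_k\ne0$ with $0<k<h$. This proves $(c)$.

For $(d)$, lift the derivation to a derivation $D$ of $R^U$ of the same
degree. It preserves $\cI$. After subtracting a multiple of $E$, every
$DI_j$ lies in $(I_1,\dots,I_{r-1})$ and hence vanishes on $Wv$. The $I_j$
are local coordinates at the points of $Wv$, since $v$ is regular. Thus
$Dp$ vanishes on $Wv$ for every homogeneous $p$, and so $Dp\in\cI$.
\end{proof}

\begin{cor}\label{split}
Let $M=\prod M_i$ and $M'=\prod M_i'$ be the decompositions given by the
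simple factors of $G$ and $G'$. After renumbering, an isomorphism
$A\to A'$ is a tensor product of isomorphisms
$H^*(M_i,\Q)\to H^*(M_i',\Q)$. If it comes from a homotopy equivalence
$f$, then the compositions $f_i\colon M_i\to M\to M'\to M_i'$ are
homotopy equivalences.
\end{cor}

\begin{proof}
The restriction to $H^*(M_i,\Q)$ of a derivation of $A$ of degree $0$ has
the form $\sum D_j\otimes b_j$. Here the $b_j$ are a homogeneous basis for
the cohomology of the product of the other factors, and the $D_j$ are
derivations of degree $\le0$. By Proposition~\ref{norm}\,$(d)$, the
grading derivations $E_i$ of the factors are thus a basis of the
derivations of degree $0$. They span the extremal rays of the cone of
derivations with non-negative eigenvalues, so an isomorphism permutes
them up to scale. Since $H^*(M_i,\Q)=\bigcap_{j\ne i}\ker E_j$, the first
claim follows.

It implies $\prod\deg f_i=\pm1$. Hence each $f_i$ has degree $\pm1$ and is
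onto in integral homology. The same holds for the maps $g_i$ obtained
from a homotopy inverse of $f$. A surjective endomorphism of a finitely
generated abelian group is bijective, so $g_if_i$, and then $f_i$, is a
homology isomorphism. Now apply Whitehead's theorem.
\end{proof}

We turn to degree two. By \eqref{height}, the classes of non-maximal
height form a hyperplane arrangement in $\fz$. Each of its chambers is a
face of a Weyl chamber. The primitive integral vectors on the extremal
rays of a chamber are thus distinct fundamental weights for some choice
of simple roots. We call these vectors {\it edges}. A homotopy
equivalence maps chambers to chambers and edges to edges, and it
preserves the orbit size $|Wx|=\dim A/\dim A[x]$.

In types $B$, $C$ and $D$ we use the standard coordinates, and we let
$i(x)$ be the number of non-zero coordinates of an edge $x$. We can take
for $v$ a vector whose squared coordinates are the $n$-th roots of unity
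for $B_n$ and $C_n$, and the $(n-1)$-st roots of unity together with $0$
for $D_n$. In both cases $Wv$ is invariant under all permutations and
sign changes. Since $\sum v_j^2=0$, averaging over the permutations gives
\begin{equation}\label{avg}
\Big\|\sum a_jx_j^2\Big\|^2=\frac{1}{\nu}\sum_{j<k}(a_j-a_k)^2,
\qquad \nu=\begin{cases} n-1&\text{for }B_n,\,C_n,\\ n&\text{for }D_n.
\end{cases}
\end{equation}
The average of $|\sum\pm u_j|^4$ over all signs is
$2(\sum|u_j|^2)^2+|\sum u_j^2|^2-2\sum|u_j|^4$. Combined with
\eqref{avg}, this gives
$$
\Big\|\sum a_jx_j\Big\|_4^4=c_1\Big(\sum a_j^2\Big)^2+c_2\sum a_j^4,
$$
where $c_1$ depends only on $W$, and $c_2=\frac{2-n}{n-1}$ for $B_n,C_n$
and $c_2=\frac{4-n}{n}$ for $D_n$. For an edge we have
$(\sum a_j^2)^2/\sum a_j^4=i(x)$. Proposition~\ref{norm}\,$(b)$ now shows
that a homotopy equivalence satisfies
\begin{equation}\label{size}
i(\varphi(x))=i(x)\quad\text{if }\ \Phi,\Phi'\in\{B_n,C_n\},\ n\ge3,
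\ \text{ or }\ \Phi=\Phi'=D_n,\ n\ge5.
\end{equation}

\begin{prop}\label{H2}
Let $f\colon M\to M'$ be a homotopy equivalence with $\Phi=\Phi'$. If
$\Phi$ is $B_2$, $G_2$ or $F_4$, assume also that $M=M'$. Then
$\varphi\colon\fz\to\fz'$ is the restriction of an element of
$\Aut(\Phi)$.
\end{prop}

\begin{proof}
The form $\|x\|^2$ is defined on all of $V$ and is $W$-invariant. It is
therefore a multiple of $(x,x)$, and $\varphi$ is a similarity on $\fz$.
Move a chamber and its image into the dominant Weyl chamber by elements
of $W$. Then $\varphi$ becomes a similarity $\psi$ which maps a set of
fundamental weights $\omega_j$, $j\in J$, to fundamental weights. We must
show that $\psi$ is induced by a symmetry of the Dynkin diagram.

First, $\psi(\omega_j)$ and $\omega_j$ are conjugate under such a
symmetry. In the cases covered by \eqref{size} this is clear. For $B_2$,
$G_2$ and $F_4$ we have $\lambda=1$, and the fundamental weights have
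distinct lengths. In the other cases the numbers $|W\omega_j|$ separate
the nodes up to symmetry. They are the binomial coefficients for $A_n$,
and otherwise
\begin{gather*}
D_4:\ 8,24;\qquad E_6:\ 27,72,216,720;\\
E_7:\ 56,126,576,756,2016,4032,10080;\\
E_8:\ 240,2160,6720,17280,60480,69120,241920,483840.
\end{gather*}
In particular $\psi$ is an isometry.

If the diagram has no symmetries we are done. For $D_n$ only one orbit
of nodes is non-trivial, and all its permutations are symmetries. For
$A_n$ and $E_6$, let $j\mapsto j^*$ be the non-trivial symmetry. The
inverse Cartan matrix shows that
$(\omega_j,\omega_k)\ne(\omega_j,\omega_{k^*})$ whenever $j\ne j^*$ and
$k\ne k^*$. So $\psi$ cannot fix one such weight and move another.
\end{proof}

In degree four we use a secondary invariant, which is a form of
Whitehead's exact sequence \cite{Wh}. Suppose that $\Psi$ contains a long
root $\alpha$ of $\Phi$. Then $\pi_3(H)\to\pi_3(G)$ is onto and
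$\pi_3(M)=0$. Every $t\in\pi_2(M)$ therefore extends to a map
$g\colon\CP^2\to M$, and $g_*[\CP^2]$ is well defined modulo spherical
classes. Let $Y\subset H^4(M,\Q)$ be the group of classes which are
integral on $\pi_4(M)$. For $y\in Y$ put
$$
\kappa_y(t)=\langle y,g_*[\CP^2]\rangle\in\Q/\Z .
$$
Homotopy equivalences preserve $Y$ and $\kappa$. Since $I_1$ is definite,
each class in $H^4(M,\Q)$ is represented by a unique $U$-invariant
quadratic form $y$ with $y(\alpha^\vee)=0$.

\begin{lem}\label{kappa}
With this normalization, $y\in Y$ if and only if $y(\beta^\vee)\in\Z$ for
all $\beta\in\Psi$. In that case $\kappa_y([u])=y(u)\bmod\Z$ for all
$u\in\Lambda$.
\end{lem}

\begin{proof}
Consider the fibration $M\overset{j}{\to}B_H\to B_G$ and view $y$ as a
class on $B_H$. The group $\pi_4(B_H)=\pi_3(H)$ is generated by the
classes $a_\beta$ of the root homomorphisms $\SU(2)\to H$, and
$\langle y,a_\beta\rangle=\pm y(\beta^\vee)$. Since $a_\alpha$ maps to a
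generator of $\pi_4(B_G)$, we have
$\pi_4(B_H)=j_*\pi_4(M)\oplus\Z a_\alpha$. This proves the first claim.
The homomorphism $u\colon \Sph^1\to T$ induces a map
$\CP^2\subset B_{\Sph^1}\to B_H$ on which $y$ takes the value $y(u)$. On
$\CP^1$ it is homotopic to $jg$, so the two fundamental classes differ by
a spherical class.
\end{proof}

The multiple of $I_1$ with value $1$ on $\alpha^\vee$ is integral on
$\Lambda$. So the lemma applies equally to any representative which is
integral on the coroots of $\Psi$. The $y\in Y$ for which $\kappa_y$
vanishes on $\Theta$ are the classes of forms which are integral on
$\Lambda_L$. Restricting them to $F$, we see that $\varphi_F$ preserves
the lattice
$$
\cL=\{\text{classes of $U_0$-invariant quadratic forms integral on
$\Lambda_0$}\}\subset H^4(F,\Q).
$$

We apply this to the classical fibers \eqref{class}. Let $p_j$ be the sum
of the squares of the coordinates in the $j$-th block. In the orthogonal
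case with $n_j$ even, let $e_j$ be the product of these coordinates. Then
$$
H^4(F,\Q)=\cP\oplus\cS,
$$
where $\cP$ is spanned by the $p_j$, with the single relation
$\sum p_j=0$, and $\cS$ has as a basis the $e_j$ with $n_j=4$.

Put $U_1=\prod W(B_{m_j})$. The algebra $A(W(B_l),U_1)$ is the cohomology
of the complex flag manifold $\Un(l)/\prod\Un(m_j)$ with the degrees
doubled, and $p_j$ is the first Chern class of the $j$-th tautological
bundle. In type $C$ this algebra equals $H^*(F,\Q)$, and in type $B$ it is
a subalgebra. It is also a subalgebra in type $D$, namely the invariants
of $U_1$, because a $U_1$-invariant multiple of $x_1\cdots x_l$ is a
multiple of $x_1^2\cdots x_l^2$. In all three types \eqref{height} gives
\begin{equation}\label{htP}
\hgt\Big(\sum a_jp_j\Big)=\sum_{j<k,\ a_j\ne a_k}m_jm_k .
\end{equation}

\begin{prop}\label{H4}
Let $f\colon M\to M'$ be a homotopy equivalence whose fibers $F$ and $F'$
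are both symplectic or both orthogonal.
\begin{itemize}
\item[$a)$] $\Phi_0$ and $\Phi_0'$ have the same type and rank, and the
factors in \eqref{class} agree up to order.
\item[$b)$] Suppose that $M=M'$, $s\ge2$, and $F$ is neither
$\SO(7)/\SO(4)\SO(3)$ nor $\SO(8)/\SO(4)\SO(4)$. Then $\varphi_F$
preserves $\cP$. Up to a common sign it permutes the $p_j$, by a
permutation which preserves the $m_j$.
\end{itemize}
\end{prop}

\begin{proof}
The Coxeter number $h_0$ is an invariant. So is $s$, which we read off
from $b_4(F)$ in the symplectic case and from $\Theta$ in the orthogonal
case. Hence $\dim\cS=b_4(F)-s+1$ is an invariant as well. If $s=1$, then
$F=\Sph^{2l}$ and there is nothing to prove. Let $s\ge2$.

The orthogonal fibers with $s=2$ and either $\dim\cS=2$ or $h_0=6$ are the
two named in $(b)$ and $\SO(9)/\SO(4)\SO(4)$. They have dimensions $12$,
$16$ and $24$, so $(a)$ holds for them. We call these three {\it special}.

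We claim that $\varphi_F(\cP)=\cP'$ if $F$ is not special. This is clear
if $\cS=0$. Otherwise $F$ is orthogonal, $l\ge4$, and $\Lambda_0$ consists
of the integral vectors with even coordinate sum. If
$\sum a_jp_j+\sum b_je_j$ is integral on $\Lambda_0$, then
$$
4a_j\in\Z,\qquad a_j+a_k\in\Z\ \ (j\ne k),\qquad
2a_j\pm b_j\in\Z\ \ (n_j=4),\qquad 2a_j\in\Z\ \ (n_j\ge5).
$$
Since $s\ge3$ or some $n_j\ge5$, all $2a_j$ and $b_j$ are integers and the
$a_j$ are congruent modulo $\Z$. Thus $\cL$ is generated by the $p_j$ and
by the $e_j$ with $n_j=4$.

We now use the definite form $\|\cdot\|^2$ of $H^*(F,\Q)$. Averaging over
sign changes shows that these $e_j$ are orthogonal to each other and to
$\cP$. Moreover, $\|e_j\|^2=1$ in type $B$ and $\|e_j\|^2=(l-2)/l$ in type
$D$. For $0\ne y\in\cL\cap\cP$, \eqref{avg} and \eqref{htP} give
$$
\|y\|^2\ge\frac{\hgt(y)}{l-1}\ge1\ \text{ in type }B,\qquad
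\|y\|^2\ge\frac{\hgt(y)}{l}\ge\frac{2(l-2)}{l}\ \text{ in type }D.
$$
So the shortest non-zero vectors of $\cL$ are the $\pm e_j$ and possibly,
in type $B$, some elements of $\cP$ of height $l-1<h_0/2$. On the other
hand, $e_j^2$ is the second Chern class of a tautological plane bundle on
the flag manifold, so $\hgt(e_j)\ge2(l-2)\ge h_0/2$. Thus $\cS$ is the
span of the shortest vectors of height at least $h_0/2$, and $\cP$ is its
orthogonal complement. The claim follows from
Proposition~\ref{norm}\,$(b)$.

The claim also holds for a self-equivalence when $F=\SO(9)/\SO(4)\SO(4)$.
Here $\varphi_F$ has finite order and so is an isometry. An element
$ap_1+b_1e_1+b_2e_2$ of $\cL$ has $2a,2b_1,2b_2\in\Z$ and squared norm
$\frac43a^2+b_1^2+b_2^2$. This equals $1$ only if $a=0$, so $\cS$ is
spanned by the unit vectors of $\cL$.

It remains to use \eqref{htP}. In the orthogonal case, the maximal height
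on $\cP$ equals $\frac14\dim F$ exactly in type $D$. So the type is an
invariant, and then $h_0$ determines $l$. If $s=2$, we know $m_1+m_2$ and
$m_1m_2$, and $\dim\cP=1$. If $s\ge3$, then $\varphi_F$ preserves the braid
arrangement $\{a_j=a_k\}$ and is therefore a multiple of a permutation
(cf.\ \cite{HH},\cite{Ma}). The height drops by $m_jm_k$ along $a_j=a_k$,
and these products determine the $m_j$. For a self-equivalence the
multiple is $\pm1$, since $\varphi_F$ has finite order. Finally, in type
$B$ we have
$$
\dim F=4\sum_{j<k}m_jm_k+2\sum_{n_j\text{ even}}m_j,
$$
which tells us whether some $n_j$ is odd and, if so, its value.
\end{proof}

\section{The universal cover}

We can now recognize the simply connected factors.

\begin{thm}\label{sc}
Let $(G,H)$ and $(G',H')$ be reduced, with $G$ and $G'$ simple. If $M$ and
$M'$ are homotopy equivalent, then $(\Phi,\Psi)\cong(\Phi',\Psi')$.
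\end{thm}

\begin{proof}
Suppose first that $A$ is generated by one element. Such spaces are
classified (see \cite{On},\cite{KZ}). They are the even dimensional
spheres, $\CP^n$, $\HP^n$, the Cayley plane, the quadrics
$\SO(2n+1)/\SO(2)\SO(2n-1)$, the space $G_2/\SO(4)$, and its twistor
space $G_2/\Un(2)$. Each has exactly one reduced description. The space
$\CP^{2n-1}$, the quadric of the same dimension ($n\ge2$) and the twistor
space are distinguished by the top power of a generator of $H^2(M,\Z)$,
which is $1$, $2$ and $18$ times a generator. The spaces $\HP^2$ and
$G_2/\SO(4)$ are distinguished by $\pi_2$. No other two have the same
rational cohomology. From now on $A$ is not singly generated.

\smallskip

{\it Step 1: Either $\Phi=\Phi'$, or both are of type $B$, $C$ or $D$ and
of rank at least $3$.} We use \eqref{deg} and $h=h'$.

If $\Phi$ is $B_2$ or $G_2$, then $H=T$. Since $2$ occurs exactly once in
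$\deg W$ and in $\deg W'$, it does not occur in $\deg U'$. Thus $H'=T'$ and
$\Phi'=\Phi$, and the theorem holds in this case.

If $\Phi=A_{h-1}$ and $\Phi'$ is not of type $A$, then $h-1$ is not a
degree of $W'$. So it is a degree of $U$ and $M=\CP^{h-1}$, which we have
excluded. If $\Phi=E_6$ and $\Phi'=F_4$, then $9\in\deg U$. This is
impossible for a proper subsystem of $E_6$.

Let $\Phi$ be $F_4$, $E_6$, $E_7$ or $E_8$, and let $\Phi'$ be of type $B$,
$C$ or $D$. Then $h-2$ is a degree of $W'$ and not of $W$, so it is a
degree of $U'$. If $\Phi'$ is $B_n$ or $C_n$, then $\Psi'$ has a component
$B_{n-1}$, $C_{n-1}$ or $D_n$, and $A'$ is singly generated. If
$\Phi'=D_n$, then $n\in\{7,10,16\}$ and $\Psi'=D_{n-1}$, so that
$$
\deg W\sqcup\{1,n-1\}=\deg U\sqcup\{n,h\}.
$$
This forces $\Phi=E_7$ and $\deg U=\{1,2,6,8,9,12,14\}$. But no Weyl group
of rank $6$ has degree $14$.

\smallskip

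{\it Step 2: $\Phi=\Phi'$.} Otherwise, since $h=h'$, we may assume that
$(\Phi,\Phi')$ is $(B_n,C_n)$ with $n\ge3$, or $(D_n,B_{n-1})$ or
$(D_n,C_{n-1})$ with $n\ge4$. If $\Theta\ne0$, type $C$ does not occur and
the fibers are orthogonal, of types $D$ and $B$. This contradicts
Proposition~\ref{H4}.

So $\Theta=0$, and each fiber is a point, a sphere or a quaternionic flag
manifold. Let $x$ be an edge and $k=\hgt(x)$. The integral cohomology of
$L_x/H$ and of $G/L_x$ is free and lies in even degrees. Hence
$H^*(G/L_x,\Z)$ is a direct summand of $H^*(M,\Z)$, and the divisibility of
$x^k$ in $H^*(M,\Z)$ is the degree of $G/L_x$. Taking $x$ dominant, this
degree is, by \cite[24.10]{BH},
$$
\frac{k!\;\Pi(x)}{\prod_{(x,\alpha)>0}(\delta,\alpha^\vee)},\qquad
\text{where}\quad\Pi(x)=\prod_{(x,\alpha)>0}(x,\alpha^\vee)
$$
and $\delta$ is half the sum of the positive roots. The product of the
heights of all positive coroots is $\prod_{d\in\deg W}(d-1)!$ by \cite{Ko},
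and likewise for $W_x$. So the denominator is determined by the
Poincar\'e polynomial of $G/L_x$, which is the quotient of those of $A$ and
$A[x]$. It follows that $\Pi(\varphi(x))=\Pi(x)$. With $i=i(x)$, the values
are:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
 & 2\hgt(x)&\log_2\Pi(x)\\ \hline
B_n,\ i<n& i(4n-3i+1)& i(i+1)/2\\
B_n,\ \text{spin}& n(n+1)&0\\
C_n& i(4n-3i+1)& i(i-1)/2\\
D_n,\ i\le n-2& i(4n-3i-1)& i(i-1)/2\\
D_n,\ \text{spin}& n(n-1)&0
\end{array}
$$

For $(B_n,C_n)$ the table and \eqref{size} show that there are no edges at
all. Then $M=F$ is a sphere, which we have excluded.

Let $\Phi=D_n$. Here $\Theta=0$ means that $H=L$. Suppose that an edge has
$\Pi(x)>1$. Then $i(\varphi(x))$ equals $i$ for $C_{n-1}$ and $i-1$ for
$B_{n-1}$. The difference $\hgt(x)-\hgt(\varphi(x))$ is then $i$,
respectively $2(n-i)$, which is impossible. Hence $\Pi(x)=1$, and $\hgt(x)$
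is $2n-2$ or $n(n-1)/2$. For $C_{n-1}$ we would get
$\hgt(\varphi(x))=2n-3$, which is neither. So $\Phi'=B_{n-1}$ and every
edge of $M'$ is a spin weight. The edges of a chamber are distinct
fundamental weights, so $\dim\fz=1$. As $\hgt(x)=n(n-1)/2$, the edge $x$ is
a spin weight, up to triality if $n=4$. Thus $M=\SO(2n)/\Un(n)$, which is
not reduced.

\smallskip

{\it Step 3: $\Psi$ and $\Psi'$ are conjugate under $\Aut(\Phi)$.} The
cases $B_2$ and $G_2$ were settled in Step 1. If $\Phi\ne F_4$, we can
assume by Proposition~\ref{H2} that $\fz=\fz'$, and hence $L=L'$. If the
fibers are points we are done. Otherwise $\Psi_0$ and $\Psi_0'$ lie in the
same component $\Phi_0$. They are conjugate under $W_0$, by
Proposition~\ref{H4} if $\Phi_0$ is classical, and because
$\chi(F)=\chi(F')$ if it is of type $E$.

The system $F_4$ has $23$ classes of proper closed subsystems \cite{Dy}.
They are the seven of full rank, the subsystems $\emptyset$, $B_2$, $A_3$
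and $B_2+A_1$, and the members of the six pairs below. These pairs are
the only cases where $\deg U=\deg U'$, and they are distinguished as
follows.
\begin{itemize}
\item For $\{A_1,\tilde A_1\}$ and $\{A_2,\tilde A_2\}$, the groups
$\pi_3(M)$ are $0$ and $\Z_2$.
\item For $\{2A_1,A_1+\tilde A_1\}$, the fibers are $\Sph^4$ and a point.
\item For $\{3A_1,2A_1+\tilde A_1\}$, the groups $\Theta$ are $0$ and
$\Z_2$.
\item For $\{B_3,C_3\}$ and $\{A_2+\tilde A_1,\tilde A_2+A_1\}$ we have
$H=L$ and $\dim\fz=1$. The invariant $\Pi$ of Step 2 takes the values
$\{2,2^7\}$ on the first pair and $\{9\cdot2^6,9\cdot2^{15}\}$ on the
second.\qedhere
\end{itemize}
\end{proof}

\section{The deck group}

We now show that a homotopy equivalence can conjugate subgroups of $N$
only in the way an automorphism of $(G,H)$ does.

\begin{thm}\label{deck}
Let $G$ be simple, $f\in\cE(M)$, and $\Gamma\subset N$ a subgroup with
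$f\Gamma f^{-1}\subset N$. Then there is a $\sigma\in\hN$ with
$f\gamma f^{-1}=\sigma\gamma\sigma^{-1}$ for all $\gamma\in\Gamma$.
\end{thm}

\begin{proof}
Write $\gamma'=f\gamma f^{-1}$. We are free to compose $f$ with elements of
$\hN$. By Proposition~\ref{H2}, $\varphi$ agrees on $\fz$ with some
$\sigma\in\Aut(\Phi)$, and $\sigma$ preserves $\Phi_L$. If $F$ is not a
point, $\sigma$ also preserves $\Phi_0$, and after changing it by an element
of $W_0$ it preserves $\Psi_0$. In either case $\sigma$ preserves $\Psi$. So
we can assume that
$$
\varphi\text{ is the identity on }\fz .
$$
By \eqref{N0} we then have $\gamma^{-1}\gamma'\in N_0$ for all
$\gamma\in\Gamma$.

This finishes the proof if $F$ is a point. It also does so if
$|\hN_0|\le2$. Indeed, $N$ acts on $H^*(F,\Q)$ through $\hN_0$, and the
actions of $\gamma$ and $\gamma'$ are conjugate by $\varphi_F$, hence equal.
Since $N_0$ acts faithfully, $\gamma=\gamma'$. This covers the pairs in
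\eqref{small}, the spheres, and $\SO(7)/\SO(4)\SO(3)$.

In most of the other cases we find a homomorphism $\rho$ defined on
$\cE(M)$ such that
\begin{equation}\label{crit}
\rho\text{ is injective on }N_0\quad\text{and}\quad
\rho(f)\in\rho(N_0)\cdot(\text{center of the target}).
\end{equation}
This suffices: after composing $f$ with an element of $N_0$ we get
$\rho(\gamma')=\rho(\gamma)$, and so $\gamma'=\gamma$. We will use repeatedly
that $\varphi_F$ and $\hN_0$ generate a finite group of automorphisms of
$H^*(F,\Q)$. This follows from Proposition~\ref{norm}\,$(c)$, applied first
to $M$ and then to $F$. Recall also that finite subgroups of $\GL_2(\Q)$
and $\GL_3(\Q)$ have order at most $12$ and $48$.

\smallskip

{\it Case 1: The pairs in \eqref{three}.} Let $\rho$ be the action on
$H^4(F,\Q)$ for $3A_2$ and $4A_1$, and on $H^8(F,\Q)$ for $D_4$. On $N_0$ it
is the reflection representation of $S_3$ or $S_4$. Then $\pm\rho(N_0)$ has
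order $12$ or $48$, so it contains $\rho(f)$.

\smallskip

{\it Case 2: The pairs in Table 1.} In rows 1--5 the action on $\Theta$ is
an isomorphism $N_0\to\Aut(\Theta)$, so \eqref{crit} holds. In rows 6 and 7
we add the determinant on $H^4(F,\Q)$, which detects the interchange of
the two equal components. This gives an isomorphism
$N_0\to\Aut(\Theta)\times\{\pm1\}$.

In rows 8 and 9, let $t_0\in\Theta$ be the unique element whose
$A_1$-coordinates are all $1$. The group $N_0$ acts faithfully on $\Theta$,
and by its order it is the full stabilizer of $t_0$ in $\Aut(\Theta)$. So we
must show that $f$ fixes $t_0$. For a component of $\Psi_0$, let $y(u)$ be
half the squared length of the projection of $u$ to its span, where roots
have squared length $2$. By Lemma~\ref{kappa}, the corresponding functions
$\kappa_y$ generate all functions $\kappa_y|_\Theta$, $y\in Y$. The
polarization
$$
b_y(t,t')=\kappa_y(t+t')-\kappa_y(t)-\kappa_y(t')
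$$
equals $t_jt_j'/2$ for the $j$-th component $A_1$. For the component $D_4$
it satisfies $b_y(t,t)=b_y(t_0,t)=0$. No $A_1$-coordinate vanishes
identically on $\Theta$. Hence $t_0$ is the only element with
$b_y(t_0,t)=b_y(t,t)$ for all $y\in Y$ and $t\in\Theta$, and $f$ fixes it.

\smallskip

{\it Case 3: $\Phi_0=C_l$.} Here $N_0$ is the group of permutations of the
blocks which preserve the $m_j$. By Proposition~\ref{H4}, the action on
$H^4(F,\Q)=\cP$ satisfies \eqref{crit}.

\smallskip

{\it Case 4: $\Phi_0=B_l$.} We may assume that Proposition~\ref{H4}\,$(b)$
applies, so $\cE(M)$ preserves $\cP$. By \eqref{fib}, all $y\in\cP$ of
maximal height in $\cP$ give the same quotient
$$
H^*(F,\Q)[y]=A(U_1,U_0)=\bigotimes_{n_j\text{ even}}\Q[e_j]/(e_j^2).
$$
Let $\rho$ be the action on it. Then $\rho$ maps $N_0$ isomorphically onto
the group of degree preserving signed permutations of the $e_j$. The
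quotient is the cohomology of a product of even spheres, so $\rho(f)$
permutes the lines $\Q e_j$ by Corollary~\ref{split}. Since $\rho$ has finite
image, $\rho(f)\in\rho(N_0)$.

\smallskip

{\it Case 5: $\Phi_0=D_l$ with $l\ge5$.} Now $\hN_0$ is the group of degree
preserving signed permutations of $e_1,\dots,e_s$, and $N_0$ is the kernel
of the product $\e$ of all signs. Denote the map $N\to\hN_0$ by a bar. We
know that $\e(\bar\gamma)=\e(\bar\gamma')$, and we claim that
\begin{equation}\label{tau}
\text{there is a $\tau\in\hN_0$ with }\
\bar\gamma'=\tau\bar\gamma\tau^{-1}\ \text{ for all }\gamma\in\Gamma .
\end{equation}

First let $s=2$ and $m_1=m_2$. Then $\hN_0$ is dihedral of order $8$, with
center $Z\subset N_0$. The class of an element in $\hN_0/Z=\Z_2^2$ is
determined by $\e$ and by its action on the line $\cP$. Thus
$\bar\gamma'=\bar\gamma\,\eta(\gamma)$ for a homomorphism
$\eta\colon\Gamma\to Z$. If $\bar\gamma\in Z$, then $\eta(\gamma)=1$, since
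$Z=\Z_2$ acts faithfully on $H^*(F,\Q)$. So $\eta$ is the restriction of a
homomorphism $\hN_0/Z\to Z$. Each of these is the commutator with some
$\tau$, which proves \eqref{tau}.

In all other cases we compose $f$ with a permutation in $N_0$, using
Proposition~\ref{H4}, so that $\varphi_F=\pm1$ on $\cP$. Then $\bar\gamma$ and
$\bar\gamma'$ permute the blocks in the same way. Suppose that they fix the
$j$-th block. Put $m=m_j$ and $\bar\gamma e_j=\e_j(\bar\gamma)e_j$. By
\eqref{htP}, $p_j^{m(l-m)}$ is the top class of the base of the fibration
$$
F\to X=\SO(2l)/\SO(2m)\SO(2l-2m).
$$
By \eqref{fib}, the graded trace of $\bar\gamma$ on $H^*(X,\Q)$ is the
quotient of its graded traces on $H^*(F,\Q)$ and on $H^*(F,\Q)[p_j]$. Since
$\varphi_F$ acts on both of these algebras, the quotient is the same for
$\bar\gamma$ and $\bar\gamma'$. In the presentation of $H^*(X,\Q)$, the element
$\bar\gamma$ multiplies the two Euler classes by $\e_j$ and $\e\e_j$, and the
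relation $x_1\cdots x_l$ by $\e$. It fixes the other generators and
relations. So, up to a factor independent of $\gamma$, the trace is
$$
\frac{1-\e t^l}{(1-\e_jt^m)(1-\e\e_jt^{l-m})}.
$$
We conclude that $\e_j(\bar\gamma)=\e_j(\bar\gamma')$ if $m_j\ne l/2$.

In each $\Gamma$-orbit of blocks with $m_j\ne l/2$ choose one index $j$ and
set $\tau(\bar\gamma e_j)=\bar\gamma'e_j$ for $\gamma\in\Gamma$. By what we just
showed, this is a well defined change of signs, and it satisfies
\eqref{tau} on these blocks. At most one block has $m_j=l/2$. The sign on
it is determined by $\e$ and the other signs, so \eqref{tau} holds.

If $\tau$ comes from an element of $\hN$ which is the identity on $\fz$, then
$\gamma'=\tau\gamma\tau^{-1}$ by \eqref{N0}, and we are done. This is always
so for $\Phi=D_n$. It is also so whenever $\tau\in N_0$. We can arrange
$\tau\in N_0$ if some block size occurs an odd number of times, because the
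change of sign on all blocks of that size is central in $\hN_0$.

There remains the case where $\Phi$ is of type $E$, so that $l\le7$, and
every block size occurs an even number of times. Then $\Phi_L=D_6$,
$m_1=m_2=3$, and $\Phi$ is $E_7$ or $E_8$. Let $\rho$ be the action on
$H^6(F,\Q)=\spn(e_1,e_2)$. A finite subgroup of $\GL_2(\Q)$ which contains
the eight signed permutations has no other elements, so $\rho(f)$ is one
of them. Choose $x\in\fz$ whose centralizer has root system $E_7$, with
$x=0$ if $\Phi=E_7$. Since $\varphi(x)=x$, it acts on $A[x]$, and hence on the
quotient of $A[x]$ by all elements of degrees $1$ and $2$. This quotient has
basis $e_1,e_2$ in degree $3$, and there is exactly one quadratic relation
between them. It comes from the sum of the sixth powers of the $56$
minuscule weights of $E_7$. On the span of $D_6$ these weights are the
$\pm x_k$, each taken twice, and the $32$ weights of a half spin
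representation. Modulo $p_1$ and $p_2$ the sum is
$$
12\sum x_k^6\pm360\,x_1\cdots x_6=36\,(e_1^2+e_2^2\pm10\,e_1e_2).
$$
A signed permutation which preserves this relation fixes $e_1e_2$. Thus
$\rho(f)\in\rho(N_0)$ and \eqref{crit} holds.

\smallskip

{\it Case 6: $(\Phi_0,\Psi_0)=(D_4,4A_1)$.} Let $\rho$ be the action on
$H^4(F,\Q)$, with basis
$$
y_1=\tfrac12(p_1-p_2),\qquad y_2=e_1+e_2,\qquad y_3=e_1-e_2 .
$$
We have $\hN_0=S_4$, and $\pm\rho(\hN_0)$ consists of the $48$ signed
permutations of the $y_k$. It therefore contains $\rho(f)$. The subgroup
$\pm\rho(N_0)$ consists of the diagonal ones. If $\Phi=D_4$, then
$\hN=\hN_0$ and we can arrange that $\rho(f)=\pm1$.

Otherwise regard the $y_k$ as forms on $V$, by orthogonal projection, and
hence as classes in $H^4(M,\Q)$. The group $N_0$ acts trivially on the
kernel of $H^4(M,\Q)\to H^4(F,\Q)$ and fixes no non-zero vector in
$H^4(F,\Q)$. So the span of the $y_k$ is the only $N_0$-invariant complement
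of this kernel. Since $\cE(M)$ acts through a finite group, it has an
invariant complement too, and the two must agree. Thus
$\varphi(y_k)=\pm y_{\pi(k)}$ in $H^4(M,\Q)$ for a permutation $\pi$.

By Lemma~\ref{kappa}, $y_k\in Y$, and $\kappa_{y_k}([u])$ depends only on the
class in $\{0,\mathsf v,\mathsf s,\mathsf c\}$ of the projection of
$u\in\Lambda$ to the span of $D_4$. Indeed,
$y_1=\frac12(x_1^2+x_2^2-x_3^2-x_4^2)$ is $\frac12$ modulo $\Z$ on the vector
class $\mathsf v$ and is integral on the other three classes. By triality,
$y_2$ and $y_3$ single out the two spin classes in the same way. The
functions $\kappa_{y_k}$ therefore factor through
$\Lambda/\Lambda_L=\pi_2(M)/\Theta$. On this group $f$ acts trivially, since
it does so on $\fz$. Hence $\kappa_{y_k}=\kappa_{y_{\pi(k)}}$.

If $\Phi$ is of type $E$, all three classes $\mathsf v,\mathsf s,\mathsf c$
occur as projections of elements of $\Lambda$, and so $\pi$ is trivial. If
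$\Phi=D_n$ with $n\ge5$, the class $\mathsf v$ occurs, and so $\pi(1)=1$. The
transposition of $y_2$ and $y_3$ is then realized by $x_4\mapsto-x_4$, which
lies in $\Aut(\Phi,\Psi)$ and is the identity on $\fz$. In both cases we can
make $\rho(f)$ diagonal, and \eqref{crit} holds.
\end{proof}

\smallskip

{\it Proof of Theorem \ref{B}}.
Write $G/K=M/\Gamma$ and $G'/K'=M'/\Gamma'$. Lift $f$ to a homotopy
equivalence $\tilde f\colon M\to M'$ with
$\tilde f\gamma=\theta(\gamma)\tilde f$, where $\theta\colon\Gamma\to\Gamma'$ is
the induced isomorphism of fundamental groups. By Corollary~\ref{split}
we obtain homotopy equivalences $f_i\colon M_i\to M_i'$ between the
factors. By Theorem~\ref{sc} we can identify $(G_i',H_i')$ with $(G_i,H_i)$.

We have $N=\prod N_i$, and we write $\gamma=(\gamma_i)$. Since the factors are
connected, the inclusion $\iota_i\colon M_i\to M$ satisfies
$\gamma\iota_i\simeq\iota_i\gamma_i$. It follows that
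$$
f_i\gamma_if_i^{-1}=\theta(\gamma)_i\quad\text{in }\cE(M_i).
$$
Theorem~\ref{deck}, applied to the projection of $\Gamma$ to $N_i$, gives
$\sigma_i\in\hN_i$ with $\theta(\gamma)_i=\sigma_i\gamma_i\sigma_i^{-1}$ for all
$\gamma\in\Gamma$. Lift the $\sigma_i$ to automorphisms of $(G_i,H_i)$. Their
product is an isomorphism $G\to G'$ which takes $H$ to $H'$ and induces
$\theta$ on $\Gamma=K/H$. Hence it takes $K$ to $K'$, and the resulting
diffeomorphism induces $\theta$ on fundamental groups.
\qed

\begin{rem*}
$a)$ Rational homotopy equivalence is not enough in Theorem~\ref{A}, even
for simply connected spaces. For $n\ge3$ the manifolds $\Sp(n)/T^n$ and
$\SO(2n+1)/T^n$ have the same rational homotopy type, but by
Theorem~\ref{B} they are not homotopy equivalent.

$b)$ The degrees in \eqref{deg} do not even determine the Weyl group of
$G$, apart from the singly generated cases and those in \eqref{coinc}. For
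example, $\SO(12)/\SO(8)\SO(4)$ and $\Sp(5)/\Sp(2)\Sp(2)\Sp(1)$ have the
same Betti numbers.

$c)$ Theorem~\ref{B} does not assert that $f$ itself is homotopic to a
diffeomorphism.
\end{rem*}

\end{document}
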